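\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Kl}{Kl}

\title{On the size of the divisor in Fish's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}Annotation.\end{center}

{\it\small
Let $A,B\subseteq\Z/q\Z$ have density at least $\beta$. We prove that $(A-A)(B-B)$
contains a subgroup of index $\exp(O(\log^2(2/\beta)))$ for every $q$. The previous
bound, due to Shkredov, was exponential in a power of $1/\beta$. We also show that no
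polynomial bound holds for general $q$, although one does hold for squarefree $q$.}

\section{Introduction}

Products of difference sets are a basic object of sum--product theory. Hart, Iosevich and
Solymosi \cite{HIS} showed that $(A-A)(A-A)=\mathbb{F}_p$ if $p$ is a large prime and
$|A|\ge p^{3/4+\eps}$. In the ring $\Z_q=\Z/q\Z$ with composite $q$ a dense set can lie in
a proper ideal, so one can only ask for a large subgroup. For nonempty $A,B\subseteq\Z_q$
let $d(A,B)$ be the least divisor $d$ of $q$ such that
\begin{equation}\label{f:incl}
 d\cdot\Z_q\subseteq(A-A)(B-B)\,.
\end{equation}
Let $F(\beta)$ be the supremum of $d(A,B)$ over all $q$ and all $A,B$ with
$|A|,|B|\ge\beta q$. Fish \cite{Fish} proved that $F(\beta)$ is finite, with a triple
exponential bound. Shkredov \cite{Sh} reduced this to a single exponential.

\begin{theorem}[Shkredov]\label{t:Sh}
One has $F(\beta)\ll\exp(C\beta^{-4})$ for an absolute constant $C$.
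\end{theorem}

It is remarked in \cite{Sh} that $4$ can be replaced by $2+o(1)$. That paper also gives
$d\ll\beta^{-O(\omega(q))}$, and $d\le\beta^{-1/\beta-1}$ if all prime factors of $q$
exceed $2/\beta+3$. More recently Goswami and Liu \cite{GL} extended Fish's theorem to
arbitrary dense subsets of $\Z^2$ and $\Z_q^2$, and Skinner \cite{Sk} treated other forms.
These two results are qualitative and are proved over $\Z$, where an exponential loss is
unavoidable (see Section \ref{sec:concluding}). We know of no earlier subexponential bound
for $F$. Our main result is a quasi--polynomial one.

\begin{theorem}\label{t:upper}
Let $q$ be any positive integer and let $A,B\subseteq\Z_q$ have densities $\alpha,\beta>0$.
Put $\mathcal L=\log(2/(\alpha\beta))$. Then, for an absolute constant $C$,
\[
 d(A,B)\le\exp\big(C\mathcal L\cdot\min\{\mathcal L,\omega(q)\}\big)\,.
\]
In particular, $F(\beta)\le\exp(O(\log^2(2/\beta)))$.
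\end{theorem}

If $A$ and $B$ are ideals of coprime indices, then $d(A,B)=1/(\alpha\beta)$. This suggests
the conjecture $F(\beta)=\beta^{-O(1)}$. We disprove it.

\begin{theorem}\label{t:lower}
Put $L=\log(1/\beta)$. As $\beta\to0$,
\[
 F(\beta)\ge\exp\left((1-o(1))\frac{L\log L}{\log\log L}\right).
\]
\end{theorem}

Thus $\log F(\beta)$ lies between $L\log L/\log\log L$ and $L^2$, up to constants. We do
not determine its exact order. The moduli in Theorem \ref{t:lower} are divisible by high
powers of primes, and our last result shows that this is necessary.

\begin{theorem}\label{t:poly}
Let $\rho\ge1$ be an integer and $\eta>0$. Suppose that $p^{\rho+1}\nmid q$ for every prime
$p$, and let $A,B\subseteq\Z_q$ have densities $\alpha,\beta>0$. Then
\[
 d(A,B)\ll_{\rho,\eta}(\alpha\beta)^{-4\rho-\eta}\,.
\]
In particular, $d(A,B)\ll_\eta(\alpha\beta)^{-4-\eta}$ for all squarefree $q$.
\end{theorem}

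The exponential in Theorem \ref{t:Sh} comes from putting all prime factors of $q$ up to
about $\beta^{-4}$ into $d$. We eliminate the primes one at a time instead. Apart from
finitely many small primes, a step has a positive cost only if it increases the product of
the two densities by a constant factor, so there are few such steps.

The use of Kloosterman sums here goes back to \cite{HIS}; see \cite{CIP} for related
questions modulo prime powers. In \cite{Sh} they are combined with non--concentration in
residue classes, following Bourgain \cite{B}, and Lemma \ref{l:Kl} below is a local form
of that argument. The first half of the proof of Lemma \ref{l:N} is the usual proof of
Frostman's lemma, see \cite{M}. Treating one prime at a time while tracking a potential is
in the spirit of the GCD graphs of Koukoulopoulos and Maynard \cite{KM}.

Throughout, $\omega(q)$ is the number of distinct prime factors of $q$,
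$e_Q(x)=e^{2\pi ix/Q}$, $\varphi$ is Euler's function, and logarithms are natural.

\section{On products of differences modulo a prime power}\label{sec:local}

In this section $p$ is a prime, $R=\Z_{p^n}$ and $\mu(U)=|U|/|R|$. For $x\in R$ let
$\ord x$ be the largest $i\le n$ with $x\in p^iR$. A {\it ball of level $i$}, where
$0\le i\le n$, is a coset of $p^iR$. Any two balls are nested or disjoint. We fix
$\eps\in(0,1/4)$ and put $H=p^\eps$.

\begin{definition}
A ball $I$ is {\bf regular} for $U\subseteq R$ if there is a probability measure $\nu_I$
on $U\cap I$ such that $\nu_I(J)\le(|J|/|I|)^{1-\eps}$ for all balls $J\subseteq I$.
For $x\in U$ let $N_U(x)$ be the number of balls that contain $x$ and are not regular
for $U$.
\end{definition}

Every one--point subset of $U$ is regular. Our first lemma shows that a typical point of a
dense set lies in few irregular balls, however large $n$ is.

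\begin{lemma}\label{l:N}
For every $U\subseteq R$ one has $\sum_{x\in U}H^{N_U(x)}\le|R|$.
\end{lemma}
\begin{proof}
For an irregular ball $I$ let $\mathcal J(I)$ be the family of maximal regular balls inside
$I$. These balls are disjoint and cover $U\cap I$. We first show, by induction on $|I|$,
that
\begin{equation}\label{f:cover}
 \sum_{J\in\mathcal J(I)}|J|^{1-\eps}<|I|^{1-\eps}\,.
\end{equation}
Put $\nu=\sum_{J\in\mathcal J(I)}|J|^{1-\eps}\nu_J$ and take a ball $I'\subsetneq I$. If
$I'$ lies in a member of $\mathcal J(I)$, then $\nu(I')\le|I'|^{1-\eps}$ by definition.
Otherwise $I'$ is irregular, the members of $\mathcal J(I)$ that meet it form
$\mathcal J(I')$, and the same bound holds by induction. So if $\nu(I)\ge|I|^{1-\eps}$,
then the measure $\nu/\nu(I)$ would make $I$ regular. This proves \eqref{f:cover}.

Now let $N(x,I)$ count the irregular balls $J$ with $x\in J\subseteq I$, and put
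$S(I)=\sum_{x\in U\cap I}H^{N(x,I)}$. We claim that $S(I)\le|I|$, again by induction on
$|I|$. This is clear for $|I|=1$. If $|I|>1$ and $I$ is regular, then $S(I)$ is the sum of
$S(J)$ over the $p$ balls $J\subset I$ of the next level. If $I$ is irregular,
$J\in\mathcal J(I)$ and $|I|=p^r|J|$, then $N(x,I)=r+N(x,J)$ on $U\cap J$. Hence by
\eqref{f:cover}
\[
 S(I)=\sum_{J\in\mathcal J(I)}(|I|/|J|)^\eps S(J)
 \le|I|^\eps\sum_{J\in\mathcal J(I)}|J|^{1-\eps}\le|I|\,.
\]
The lemma is the case $I=R$.
\end{proof}

We say that $\eps$ is {\it admissible} for $p$ if
\begin{equation}\label{f:adm}
 \sum_{r\ge1}2(r+1)p^{-r/2}(p^{2\eps r}-1)<1\,.
\end{equation}
Any fixed $\eps<1/4$ is admissible for all large $p$. Also, $\eps=10^{-3}$ is admissible
for every $p$. Indeed, convexity gives $p^{2\eps r}-1\le8\eps p^{r/4}$ for $\eps\le1/8$, so
the sum is at most $16\eps(1-2^{-1/4})^{-2}<640\eps$.

For the sums $\Kl(a,b;Q)=\sum_{x\in\Z_Q^*}e_Q(ax+bx^{-1})$ we use the Weil--Estermann bound
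\cite[Corollary 11.12]{IK} in the form
\begin{equation}\label{f:Weil}
 |\Kl(a,b;p^r)|\le(r+1)p^{r/2}\qquad\text{if }\gcd(a,b,p)=1\,.
\end{equation}

\begin{lemma}\label{l:Kl}
Let $\eps$ be admissible for $p$ and let $i+j<n$. Suppose that a ball $I$ of level $i$ is
regular for both $U_1$ and $U_2$, and a ball $I'$ of level $j$ is regular for both $V_1$
and $V_2$. Then $(U_1-U_2)(V_1-V_2)$ contains every $\la\in R$ with $\ord\la=i+j$.
\end{lemma}
\begin{proof}
Put $Q=p^{n-i-j}$ and $\la=p^{i+j}\la_0$, where $\la_0\in\Z_Q^*$. Write the points of $I$
as $x_0+p^iu$ and those of $I'$ as $y_0+p^ju$, and reduce $u$ modulo $Q$. The four measures
given by regularity become probability measures $\nu_1,\dots,\nu_4$ on $\Z_Q$. Each gives
mass at most $p^{-(1-\eps)r}$ to any class modulo $p^r$, where $p^r\mid Q$. Let
$u_1,\dots,u_4$ be independent with these laws. It suffices to show that
$(u_1-u_2)(u_3-u_4)=\la_0$ in $\Z_Q$ with positive probability.

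Put $\widehat\nu(\xi)=\sum_x\nu(x)e_Q(-\xi x)$,
$f=\widehat\nu_1\overline{\widehat\nu_2}$ and $g=\widehat\nu_3\overline{\widehat\nu_4}$.
By Fourier inversion, $Q^2$ times this probability equals
\begin{equation}\label{f:count}
 \sum_{\xi_1,\xi_2\in\Z_Q}f(\xi_1)g(\xi_2)\Kl(\xi_1,\la_0\xi_2;Q)\,.
\end{equation}
The term $(0,0)$ is $\varphi(Q)$. If $(\xi_1,\xi_2)$ has additive order $p^r>1$, then its
Kloosterman sum is $\varphi(Q)/\varphi(p^r)$ times a sum as in \eqref{f:Weil}. Its absolute
value is therefore at most $2(r+1)p^{-r/2}\varphi(Q)$. Parseval's identity gives
\[
 \sum_{\xi:\,p^r\xi=0}|\widehat\nu_l(\xi)|^2
 =p^r\sum_{c\bmod p^r}\nu_l(c+p^r\Z_Q)^2\le p^{\eps r}\,.
\]
By the Cauchy--Schwarz inequality and $f(0)=g(0)=1$, the sum of $|f(\xi_1)g(\xi_2)|$ over
the pairs of order $p^r$ is at most $p^{2\eps r}-1$. Now \eqref{f:adm} shows that
\eqref{f:count} is positive.
\end{proof}

For nonempty $U$ let $h(U)$ be the level of the smallest ball containing $U$. We shall
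solve our equation in the following two situations.

\begin{lemma}\label{l:two}
Let $U_1,U_2,V_1,V_2\subseteq R$ be nonempty and put $\Pi=(U_1-U_2)(V_1-V_2)$.

{\rm(a)} If $V_1$ and $V_2$ each contain more than half of the same ball of level $k$, then
$\Pi\supseteq p^{k+\min\{h(U_1),h(U_2)\}}R$.

{\rm(b)} Let $\eps$ be admissible for $p$, let $\ell\ge0$ be an integer and
$k=\min\{4\ell,n\}$. Suppose that $x_1\in U_1$ and $x_2\in U_2$ are congruent modulo $p^k$,
that $y\in V_1\cap V_2$, and that $N_{U_1}(x_1)$, $N_{U_2}(x_2)$, $N_{V_1}(y)$,
$N_{V_2}(y)$ are all at most $\ell$. Then $\Pi\supseteq p^kR$.
\end{lemma}
\begin{proof}
(a) By the pigeonhole principle $V_1-V_2\supseteq p^kR$. Assume that $h=h(U_1)\le h(U_2)$.
It suffices to find $z\in U_1-U_2$ with $\ord z\le h$. If $h=n$, any $z$ will do.
Otherwise $U_1$ has two points that are incongruent modulo $p^{h+1}$, and one of them is
incongruent to a given point of $U_2$.

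(b) We have $0\in\Pi$ because $y\in V_1\cap V_2$. Let $\ord\la=m$ with $k\le m<n$, so that
$k=4\ell$. For $i=0,1,\dots,4\ell$ consider the balls $x_1+p^iR=x_2+p^iR$ and $y+p^{m-i}R$.
The first is irregular for $U_1$ or $U_2$ for at most $2\ell$ values of $i$. The second is
irregular for $V_1$ or $V_2$ for at most $2\ell$ values. Lemma \ref{l:Kl} applies to any
remaining $i$ and gives $\la\in\Pi$.
\end{proof}

\section{A quasi--polynomial version of Fish's theorem}\label{sec:upper}

Write $\Z_q=\prod_{p\mid q}R_p$ with $R_p=\Z_{p^{n_p}}$, each factor carrying the uniform
probability measure. Fix $\eps\in(0,1/4)$. We shall replace the factors $R_p$, one at a
time, by spaces of {\it labels} $\Lambda_p=\{0,1,2,\dots\}$ with the law
\[
 \PP(t\ge b)=p^{-(1-\eps)b}\,,\qquad b=0,1,2,\dots
\]
A label will record that a fibre may lie in a small ball.

A {\it state} is a pair of subsets $X,Y$ of the product probability space
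$\prod_{p\in S}\Lambda_p\times\prod_{p\notin S}R_p$, where $S$ is the set of prime factors
eliminated so far. Its {\it weight} is $W=\PP(X)\PP(Y)\le1$, and will always be positive.
The initial state is $(A,B)$, of weight $\alpha\beta$.

Given a state and a prime factor $p\notin S$, write the space as $R_p\times\Omega$. For
$w\in\Omega$ let $X_w,Y_w\subseteq R_p$ be the fibres of $X$ and $Y$.

\begin{definition}
A {\bf step of cost $k$} at $p$ replaces $(X,Y)$ by sets
$X',Y'\subseteq\Lambda_p\times\Omega$ such that
\begin{equation}\label{f:step}
 (X_{w_1}-X_{w_2})(Y_{w_3}-Y_{w_4})\supseteq p^{k+\min\{t_1,t_2\}+\min\{t_3,t_4\}}R_p
\end{equation}
whenever $(t_1,w_1),(t_2,w_2)\in X'$ and $(t_3,w_3),(t_4,w_4)\in Y'$. The {\bf gain} of the
step is the ratio of the new weight to the old one.
\end{definition}

This definition is symmetric in $X$ and $Y$.

\begin{lemma}\label{l:end}
Suppose that all primes $p\mid q$ are eliminated by steps of costs $k_p$, and that the
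final weight is $W$. Then $d(A,B)\ll_\eps W^{-4}\prod_p p^{k_p}$.
\end{lemma}
\begin{proof}
For $t,t'\in\prod_p\Lambda_p$ put $G(t,t')=\prod_p p^{\min\{t_p,t'_p\}}$. For independent
$t,t'$ we have
\[
 \E\,G(t,t')^{1/2}\le\prod_p\sum_{b\ge0}p^{b/2-2(1-\eps)b}\le\zeta(3/2-2\eps)<\infty\,.
\]
Let $(X,Y)$ be the final state. Restricting this expectation to $X\times X$, we find
$t^1,t^2\in X$ with $G(t^1,t^2)\ll_\eps\PP(X)^{-4}$. Choose $t^3,t^4\in Y$ in the same way
and put $D=G(t^1,t^2)G(t^3,t^4)\prod_p p^{k_p}$.

Take $\la\in D\cdot\Z_q$. Start from $t^1,\dots,t^4$ and undo the steps in reverse order.
At the prime $p$, inclusion \eqref{f:step} lets us replace the four labels at $p$ by
residues $x_1,\dots,x_4\in R_p$ with $(x_1-x_2)(x_3-x_4)\equiv\la\pmod{p^{n_p}}$, so that
the four new points belong to the sets of the preceding state. No other coordinate changes.
We end with two points of $A$ and two points of $B$ that represent $\la$ modulo $q$. Hence
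\eqref{f:incl} holds with $d=\gcd(D,q)$.
\end{proof}

We now construct steps. Fix a state and a prime $p$, and use the notation of Section
\ref{sec:local} with $R=R_p$ and $n=n_p$. Put
\[
 \Phi(X)=\frac{\E_w\min\{1,H\mu(X_w)\}}{\PP(X)}\ge1\,.
\]
Call $(x,w)\in X$ a {\it $k$--sparse} point if $X_w$ contains at most half of $x+p^kR$.
Let $\sigma_k(X)$ be the measure of the set of $k$--sparse points, divided by $\PP(X)$.
Note that $\sigma_n(X)=0$. Finally, let
\[
 X^{(\ell)}=\{(x,w)\in X:\ N_{X_w}(x)\le\ell\}\,,
\]
and let $X^{(\ell)}+p^kR$ denote the fibrewise sum. The same notation applies to $Y$.

\begin{lemma}\label{l:steps}
{\rm(a)} For each $0\le k\le n$ there is a step of cost $k$ with gain at least
$\Phi(X)(1-\sigma_k(Y))$.

{\rm(b)} If $\eps$ is admissible for $p$, then for each integer $\ell\ge0$ there is a step
of cost $k=\min\{4\ell,n\}$ with gain at least
\[
 \frac{\PP(X^{(\ell)}+p^kR)}{\PP(X)}\cdot\frac{\PP(Y^{(\ell)})}{\PP(Y)}\,.
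\]
Both statements also hold with $X$ and $Y$ interchanged.
\end{lemma}
\begin{proof}
(a) For a ball $I$ of level $k$ put
\[
 X'=\{(t,w):X_w\ne\emptyset,\ t\ge h(X_w)\}\,,\quad
 Y'=\Lambda_p\times\{w:|Y_w\cap I|>|I|/2\}\,.
\]
Lemma \ref{l:two}(a) gives \eqref{f:step}. If $h(X_w)=h$, then the fibre of $X'$ over $w$
has measure $H^hp^{-h}$. This is $1$ for $h=0$, and it is at least $H\mu(X_w)$ for $h\ge1$.
Thus $\PP(X')\ge\Phi(X)\PP(X)$. The average of $\PP(Y')$ over $I$ is the expected measure
of the union of the balls of level $k$ that $Y_w$ more than half fills. This is at least
$(1-\sigma_k(Y))\PP(Y)$, and we take the best $I$.

(b) For a ball $I$ of level $k$ and $y\in R$ put
\[
 X'=\Lambda_p\times\{w:X^{(\ell)}_w\cap I\ne\emptyset\}\,,\quad
 Y'=\Lambda_p\times\{w:y\in Y^{(\ell)}_w\}\,.
\]
Lemma \ref{l:two}(b) gives \eqref{f:step}. The average of $\PP(X')$ over $I$ is
$\PP(X^{(\ell)}+p^kR)$, and the average of $\PP(Y')$ over $y$ is $\PP(Y^{(\ell)})$. Take
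the best $I$ and $y$.
\end{proof}

The next lemma is the main point. Its step loses no weight at all, so it can be used for
arbitrarily many primes.

\begin{lemma}\label{l:free}
Suppose that $\eps$ is admissible for $p$, $H\ge100$ and $\Phi(X),\Phi(Y)\le H/20$. Then
there is a step of cost $0$ with gain at least $1$.
\end{lemma}
\begin{proof}
Call a fibre $U$ {\it thick} if $\mu(U)>1/H$, and {\it thin} otherwise. For
$Z\in\{X,Y\}$ put
\[
 \tau_Z=\frac{\E_w\big[\mu(Z_w)1_{Z_w\text{ thin}}\big]}{\PP(Z)}\,,\qquad
 \gamma_Z=\frac{\E_w\big[(1-\mu(Z_w))1_{Z_w\text{ thick}}\big]}{\PP(Z)}\,.
\]
The probability that $Z_w$ is thick equals $(1+\gamma_Z-\tau_Z)\PP(Z)$. Also,
$\mu(U)\le1-\mu(U)$ when $\mu(U)\le1/2$. Hence
\begin{equation}\label{f:first}
 \Phi(Z)=1+\gamma_Z+(H-1)\tau_Z\,,\qquad\sigma_0(Z)\le\gamma_Z+\tau_Z\,.
\end{equation}
By Lemma \ref{l:N}, the points $x\in U$ with $N_U(x)\ge1$ have measure at most
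$(1-\mu(U))/(H-1)$. For thick $U$ this is less than $\mu(U)$, so some $x\in U$ has
$N_U(x)=0$. Therefore
\begin{equation}\label{f:second}
 \frac{\PP(Z^{(0)}+R)}{\PP(Z)}\ge1+\gamma_Z-\tau_Z\,,\qquad
 \frac{\PP(Z^{(0)})}{\PP(Z)}\ge1-\tau_Z-\frac{\gamma_Z}{H-1}\,.
\end{equation}
Put $\gamma=\max\{\gamma_X,\gamma_Y\}$ and $\tau=\max\{\tau_X,\tau_Y\}$. By \eqref{f:first}
and the hypothesis, both $\tau$ and $\gamma/(H-1)$ are at most $1/20$.

Suppose that $\gamma<5\tau$. By symmetry assume $\tau_X=\tau$. By \eqref{f:first}, Lemma
\ref{l:steps}(a) with $k=0$ gives gain at least
\[
 (1+99\tau)(1-6\tau)=1+\tau(93-594\tau)\ge1\,.
\]

Suppose that $\gamma\ge5\tau$. By symmetry assume $\gamma_X=\gamma$. The number
$\theta=\tau+\gamma/(H-1)$ is at most $\min\{1/10,\gamma/4\}$. By \eqref{f:second}, Lemma
\ref{l:steps}(b) with $\ell=0$ gives gain at least
\[
 (1+0.8\gamma)(1-\theta)\ge1+\gamma(0.8-0.25-0.08)\ge1\,.\qedhere
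\]
\end{proof}

When $\Phi$ is large we can increase the weight, at a cost that is bounded independently
of $n$.

\begin{lemma}\label{l:paid}
Let $\eps$ be admissible for $p$ and let $W$ be the weight of the state. There is a step of
cost $k$, where $p^k\le(20/W)^{4/\eps}$, with gain at least $0.9$. If
$\max\{\Phi(X),\Phi(Y)\}\ge3$, then there is such a step with gain at least $1.3$.
\end{lemma}
\begin{proof}
Let $\ell\ge0$ be the least integer with $H^{\ell+1}\ge20/W$, and let $k=\min\{4\ell,n\}$.
Then $H^\ell\le20/W$, which gives the bound for $p^k$. By Lemma \ref{l:N}, for
$Z\in\{X,Y\}$ we have
\[
 \PP(Z\setminus Z^{(\ell)})\le H^{-\ell-1}\le W/20\le\PP(Z)/20\,.
\]
So Lemma \ref{l:steps}(b) gives gain at least $0.95^2>0.9$.

Now let $\Phi(X)\ge3$, the other case being symmetric. If $\sigma_k(Y)\le1/2$, then Lemma
\ref{l:steps}(a) gives gain at least $1.5$. Otherwise the $k$--sparse points of $Y$ that
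lie in $Y^{(\ell)}$ have measure at least $0.45\,\PP(Y)$. In each fibre these points lie in
balls of level $k$ that $Y^{(\ell)}$ at most half fills. Hence
\[
 \PP(Y^{(\ell)}+p^kR)\ge\PP(Y^{(\ell)})+0.45\,\PP(Y)\ge1.4\,\PP(Y)\,.
\]
Lemma \ref{l:steps}(b), with $X$ and $Y$ interchanged, gives gain at least
$1.4\cdot0.95>1.3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
We may assume $q>1$. Take $\eps=10^{-3}$ and eliminate the primes in any order. If
$p^\eps<100$, use the first assertion of Lemma \ref{l:paid}. There are $O(1)$ such primes.
If $p^\eps\ge100$, use Lemma \ref{l:free} when $\max\{\Phi(X),\Phi(Y)\}<3$, and the second
assertion of Lemma \ref{l:paid} otherwise.

The weight always stays above $c\alpha\beta$ for an absolute $c>0$. It never exceeds $1$,
so the second assertion of Lemma \ref{l:paid} is used $O(\mathcal L)$ times. Thus
$O(\min\{\mathcal L,\omega(q)\})$ steps have positive cost, and each of them has
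\[
 p^{k_p}\le\big(20/(c\alpha\beta)\big)^{4000}=\exp(O(\mathcal L))\,.
\]
The theorem now follows from Lemma \ref{l:end}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Put $\eps'=\rho/(4\rho+\eta)$ and fix $\eps\in(\eps',1/4)$. Choose $p_0$ so that for
$p\ge p_0$ the number $\eps$ is admissible and $p^\eps\ge\max\{100,20p^{\eps'}\}$. Lemma
\ref{l:steps}(a) with $k=n_p\le\rho$ always provides a step with gain at least
$\max\{\Phi(X),\Phi(Y)\}\ge1$. Use this step for all $p<p_0$. For $p\ge p_0$ use it if
$\max\{\Phi(X),\Phi(Y)\}>p^\eps/20$, and use Lemma \ref{l:free} otherwise.

Let $m$ be the product of the primes $p\ge p_0$ whose steps have positive cost. The final
weight satisfies $1\ge W\ge\alpha\beta m^{\eps'}$. Since $\rho/\eps'=4\rho+\eta>4$, Lemma
\ref{l:end} gives
\[
 d(A,B)\ll_{\rho,\eta}W^{-4}m^\rho
 \le W^{-4}\left(\frac{W}{\alpha\beta}\right)^{4\rho+\eta}
 \le(\alpha\beta)^{-4\rho-\eta}\,.\qedhere
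\]
\end{proof}

\section{On the failure of polynomial bounds}\label{sec:lower}

In the following construction the set $B$ allows $\la$ to forbid one value of
$\ord(a-a')$ at each prime. The set $A$ is defined by a few check sums of digits. These
combine the restrictions, as in a knockout tournament, and force $a-a'$ to be divisible by
a high power of any prescribed one of the primes.

\begin{proposition}\label{p:lower}
Let $K\ge2$ and $M$ be integers, put $s=K^K$, and suppose that $(M,2M]$ contains at least
$s$ primes. Then there are a modulus $q$, whose prime factors all have exponent $(s+1)K$,
and sets $A,B\subseteq\Z_q$ of density at least $(2M)^{-s}$, such that $d(A,B)\ge M^{sK}$.
\end{proposition}
\begin{proof}
Choose distinct primes $p_u\in(M,2M]$, indexed by the points $u=(u_0,\dots,u_{K-1})$ of the
cube $\{1,\dots,K\}^K$. Put $J=sK$ and $q=\prod_up_u^{J+K}$. For $x\in\Z_q$ let $x_{u,l}$,
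where $0\le l<J+K$, be the digits of $x\bmod p_u^{J+K}$ in base $p_u$, starting from the
lowest. The order of $x-x'$ at $p_u$ is the first position where these digits differ, or
$J+K$ if they all agree. Let
\[
 B=\{y\in\Z_q:\ y_{u,J}=0\text{ for all }u\}\,.
\]
This set has density at least $(2M)^{-s}$, and no element of $B-B$ has order exactly $J$ at
any $p_u$.

For $0\le l<K$, a {\it line in direction $l$} is a set of $K$ points of the cube that
differ only in the coordinate $u_l$. There are $K\cdot K^{K-1}=s$ lines in total. To a line
$\Gamma$ in direction $l$ attach the check sum $\sum_{u\in\Gamma}x_{u,l}\bmod2M$. By the
pigeonhole principle, all $s$ check sums are constant on some set $A$ of density at least
$(2M)^{-s}$. Since all digits are less than $2M$, we have the following property.
\begin{quote}
$(*)$ If $a,a'\in A$ and $a_{u,l}=a'_{u,l}$ at $K-1$ points $u$ of a line in direction $l$,
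then this holds at the remaining point too.
\end{quote}

Suppose that \eqref{f:incl} holds with $d=\prod_up_u^{k_u}<M^{sK}$. Then $\sum_uk_u<sK$. So
$k_u<J$ for all $u$, and $k_z<K$ for some point $z$. For $u\ne z$ let $l(u)$ be the least
$l$ with $u_l\ne z_l$. The element
\[
 \la=p_z^{k_z}\prod_{u\ne z}p_u^{J+l(u)}
\]
is a multiple of $d$, and hence $\la=(a-a')(b-b')$ with $a,a'\in A$ and $b,b'\in B$. Let
$i_u$ and $j_u$ be the orders of $a-a'$ and $b-b'$ at $p_u$. All exponents in $\la$ are
less than $J+K$, so $i_z+j_z=k_z$ and $i_u+j_u=J+l(u)$ for $u\ne z$. Since $j_u\ne J$, we
obtain
\begin{equation}\label{f:forbid}
 i_u\ne l(u)\qquad\text{for all }u\ne z\,.
\end{equation}

For $0\le l\le K$ let $T_l$ be the set of points that agree with $z$ in the coordinates
$0,\dots,l-1$. We show by induction that $i_u\ge l$ for all $u\in T_l$. This is trivial for
$l=0$. Assume it for some $l<K$, and take $u\in T_{l+1}$. Every other point $u'$ of the
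line through $u$ in direction $l$ lies in $T_l$ and has $l(u')=l$. By the induction
hypothesis and \eqref{f:forbid}, $i_{u'}\ge l+1$, and so $a_{u',l}=a'_{u',l}$. Now $(*)$
gives $a_{u,l}=a'_{u,l}$. As $i_u\ge l$, it follows that $i_u\ge l+1$.

Finally, $T_K=\{z\}$, so $K\le i_z\le k_z$. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
For small $\beta$ let $K$ be the largest integer such that $s=K^K$ satisfies
$(2s^2)^s\le1/\beta$. Then $\log L\sim K\log K$, and so $K\sim\log L/\log\log L$. Put
$M=\lfloor\beta^{-1/s}/2\rfloor\ge s^2$. By the prime number theorem, $(M,2M]$ contains at
least $\sqrt M\ge s$ primes. Also $(2M)^{-s}\ge\beta$, and $s\log M\sim L$ because
$M\to\infty$. Proposition \ref{p:lower} gives $\log F(\beta)\ge sK\log M\sim KL$.
\end{proof}

\begin{remark}
Polynomial bounds fail for a single set too. Some set $E=A\cap(B+x)$ has density at least
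$\beta^2$, and $d(E,E)\ge d(A,B)$. Also, fixing $K$ and letting $M\to\infty$ shows that the
exponent in Theorem \ref{t:poly} must be at least $K/2$ when $\rho\ge K^{K+1}+K$. So this
exponent has to grow with $\rho$.
\end{remark}

\section{Concluding remarks}\label{sec:concluding}

Theorem \ref{t:upper} has no analogue in $\Z$. Let $\theta$ be irrational and let
$E=\{x\in\Z:\|x\theta\|\le\beta/2\}$, where $\|\cdot\|$ is the distance to the nearest
integer. This set has density $\beta$. Suppose that $k\Z\subseteq(E-E)(E-E)$ with $k\ge1$,
and take a positive integer $m<1/\beta$. By Vinogradov's theorem the numbers $p\theta$,
with $p$ prime, are dense modulo $1$ (see \cite[Chapter 21]{IK}). Choose a sequence of
primes with $p\theta\to1/m$ modulo $1$. In a representation of $kp$, one factor is
$\pm k'p$ with $k'\mid k$, and then $\|k'p\theta\|\le\beta$. Passing to a subsequence with
constant $k'$, we get $\|k'/m\|\le\beta<1/m$, so $m\mid k$. Hence $k$ is divisible by every
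$m<1/\beta$, and $k\ge\exp((1-o(1))/\beta)$.

For squarefree $q$ the best exponent in Theorem \ref{t:poly} lies between $1$ and $4$. Any
value below $2$ would lower the threshold $3/4$ of \cite{HIS} in prime fields.

The square in Theorem \ref{t:upper} arises because Lemma \ref{l:paid} can add
$O(\mathcal L)$ to $\log d$ while gaining only a constant factor. A condition on the low
digits that is shared by many primes may then be paid for many times. To avoid this one
would probably have to eliminate several primes at once.

\bigskip
{\bf Problem.} {\it Is $\log F(\beta)=L^{1+o(1)}$, where $L=\log(1/\beta)$? Is Theorem
\ref{t:lower} sharp up to a constant factor in the exponent?}

\end{document}
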